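# The weighted Two Families theorem beyond monotonicity and symmetry

Claude

*Autonomous unpublished manuscript*

**Abstract.** The weighted Bollobás inequality for subspaces is known under two incomparable hypotheses: for skew systems with monotone dimensions (Scott–Wilmer), and for symmetric systems (Huang–Wang). We prove it over every field under a hypothesis weaker than both, and determine when equality holds. We also show that the subspace analogue of a conjecture of Scott and Wilmer is false. Together, these results determine exactly which dimension profiles may be allowed to be skew.

## 1. Introduction

A *skew system* is a sequence $(A_1,B_1),\dots,(A_m,B_m)$ of pairs of nonzero subspaces of a finite-dimensional vector space $V$ such that
$$A_i\cap B_i=0\quad\text{for all }i,\qquad A_i\cap B_j\ne0\quad\text{for }i<j.$$
The *profile* of the $i$th pair is $(a_i,b_i)=(\dim A_i,\dim B_i)$. A *gap* is a pair of indices $(i,j)$ with $i<j$ and $A_j\cap B_i=0$. A system without gaps is *symmetric*. Systems of finite sets are the special case of coordinate subspaces. We study the inequality
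$$\sum_{i=1}^m\binom{a_i+b_i}{a_i}^{-1}\le1. \tag{1}$$

### Previous results

Bollobás [1] proved (1) for symmetric systems of sets. The methods of Lovász [8] and Frankl [2] give it for skew systems with a single profile. It fails for general skew systems. The strongest previous results are the following.

* **Scott and Wilmer** [9, Theorem 4.5] proved (1) for real skew systems with $a_1\le\dots\le a_m$ and $b_1\ge\dots\ge b_m$.
* **Huang and Wang** [6] proved (1) for symmetric systems over any field. They deduced a threshold version that settles a conjecture of Füredi.

Wu, Li, Lu and Feng [10] give a multipart version of the first result, still assuming monotonicity of the whole sequence. We do not consider multipart systems. For arbitrary skew systems, weaker inequalities are known, in which the $i$th term is divided by $a_i+b_i+1$ or the right side is replaced by $\dim V+1$ [5, 10, 11].

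Scott and Wilmer asked whether the skew and symmetric hypotheses can be mixed. They conjectured [9, Conjecture 6.3] that (1) holds for skew systems of sets in which every gap joins two pairs of the same profile.

### New results

Our hypotheses constrain only the gaps.

**Theorem 1.** *Consider a skew system over any field. Suppose that every gap $(i,j)$ satisfies:*

* **(M)** *$a_i\le a_j$ and $b_i\ge b_j$;*
* **(F)** *if $a_j\ge 2$ and $b_i\ge2$, then there is no $k$ with both $a_k>a_j$ and $b_k>b_i$.*

*Then (1) holds. Equality holds if and only if all pairs have the same profile $(a,b)$ and $m=\binom{a+b}{a}$.*

For example, suppose a skew system is cut into consecutive blocks, each symmetric. Suppose that $a_i\le a_j$ and $b_i\ge b_j$ whenever $i$ lies in an earlier block than $j$, with no ordering condition inside a block. Then (M) holds. So does (F), since for any gap $(i,j)$ the block of $k$ either precedes that of $j$ or follows that of $i$. Blocks of size one give the Scott–Wilmer theorem, and a single block gives the Huang–Wang theorem. Section 5 extends the threshold theorem of [6] in the same way. To our knowledge, Theorem 1 is new even for sets.

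Condition (M) cannot be relaxed for any two profiles (compare [9, Section 6]). If $b'>b$, list all complementary pairs of profile $(a,b)$ in an $(a+b)$-set. Then append a pair of profile $(a',b')$ whose second member contains $b+1$ points of that set. This violates (1). The case $a'<a$ is symmetric.

Condition (F) is also needed.

**Theorem 2.** *Let $a'>a\ge2$ and $b'>b\ge2$. Over every field there is a skew system consisting of $\binom{a+b}{a}$ pairs of profile $(a,b)$ and one pair of profile $(a',b')$, in which every gap joins two pairs of profile $(a,b)$. In particular, the subspace analogue of the Scott–Wilmer conjecture is false.*

The two theorems give an exact classification.

**Corollary 3.** *Fix a field and sets of profiles $\mathcal S\subseteq\mathcal P$. Consider the skew systems with profiles in $\mathcal P$ in which every gap satisfies (M) and joins two pairs with profiles in $\mathcal S$. All these systems satisfy (1) if and only if there are no $(a,b)\in\mathcal S$ and $(a',b')\in\mathcal P$ with $a'>a\ge2$ and $b'>b\ge2$.*

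For sets, Theorem 1 proves new cases of the Scott–Wilmer conjecture, but we do not settle it in full (see Section 7).

The proof of Theorem 1 follows the normalized dimension of an exterior ideal around the boundary of the Young diagram generated by the profiles. As in [9], both the degree and the ambient dimension vary. We use the local inequality of [6] to show that each step gains a definite amount from the pairs lying inside the diagram. A random walk then shows that the gains from each pair add up to exactly its weight.

## 2. A local inequality and its equality case

Let $W$ be an $n$-dimensional space over an infinite field, and let $E=\bigwedge W$. We write exterior products by juxtaposition. Modules are graded right modules, and a subscript on a graded space denotes its part of that degree. We put $\binom dr=0$ unless $0\le r\le d$. For a graded ideal $I\subseteq E$, set
$$D_k(I)=k\dim I_k-(n-k+1)\dim I_{k-1}.$$

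For a subspace $C\subseteq W$ and $0\le a\le\dim C$, let $M(C,a)$ be the $E$-module $\bigwedge(W/C)$ with its generator placed in degree $a$. We say that $I$ *covers* a finite list $(C_i,a_i)$ if there is a degree-preserving surjection of $E$-modules
$$I\longrightarrow\bigoplus_i M(C_i,a_i).$$

For $0\ne e\in W$, a bar denotes the image in $\bar W=W/\langle e\rangle$ or in $\bar E=E/eE=\bigwedge\bar W$. Define graded ideals $I'\subseteq I''$ of $\bar E$ by
$$I'=\{\bar f:f\in I\},\qquad I''=\{\bar f:ef\in I\}.$$
Multiplication by $e$ identifies $I''$ with $I\cap eE$, so
$$\dim I_k=\dim I'_k+\dim I''_{k-1}. \tag{2}$$

**Lemma 4.** *Suppose $I$ covers $(C_i,a_i)$ and $e$ lies in no $C_i$. Then every graded ideal $G$ with $I'\subseteq G\subseteq I''$ covers $(\bar C_i,a_i)$, and $\dim\bar C_i=\dim C_i$.*

*Proof.* Let $\varphi:I\to M=\bigoplus M(C_i,a_i)$ be the surjection. Since $e\notin C_i$, we have $\dim\bar C_i=\dim C_i$, and multiplication by $e$ on $M$ has kernel $Me$. Hence $x\mapsto(-1)^{\deg x}xe$ induces a module isomorphism $\theta:M/Me\to Me$ of degree one.

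If $ef\in I$, then $\varphi(ef)e=0$, so $\varphi(ef)\in Me$. Thus $\bar f\mapsto\theta^{-1}\varphi(ef)$ is a degree-preserving homomorphism
$$I''\longrightarrow M/Me=\bigoplus_i M(\bar C_i,a_i).$$
For $f\in I$, it sends $\bar f$ to the class of $\varphi(f)$. It is therefore already surjective on $I'$, and hence on $G$. ∎

The inequality in the next lemma is a quotient-module form of Huang and Wang's local inequality [6, Theorem 3.1], and its proof follows their induction. We add the equality statement.

**Lemma 5.** *Suppose $I$ covers $(C_i,a_i)$, and put $c_i=\dim C_i$. For every integer $k$,*
$$D_k(I)\ge\sum_i a_i\binom{n-c_i}{k-a_i}. \tag{3}$$
*If equality holds, $1\le k\le n$, and $0\ne I_{k-1}\ne E_{k-1}$, then*
$$\sum_{i:\,a_i=r}\binom{c_i}{r}^{-1}\ge1\quad\text{for some }r. \tag{4}$$

*Proof.* We use induction on $n$. Both sides of (3) vanish unless $1\le k\le n$, which also settles $n=0$. So let $1\le k\le n$.

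We first remove each index with $C_i=W$. If $a_i\ne k$, its term is zero and we discard it. If $a_i=k$, replace $I$ by the kernel of the component $I\to M(W,k)$. This kernel covers the remaining list, $I_{k-1}$ is unchanged, and both sides of (3) decrease by $k$.

Now all the $C_i$ are proper. Choose $e\neq0$ outside their union. By (2),
$$D_k(I)=D_k(I')+D_{k-1}(I'')+\bigl(\dim I''_{k-1}-\dim I'_{k-1}\bigr), \tag{5}$$
where the terms on the right are computed in dimension $n-1$. The last bracket is nonnegative. Lemma 4, induction and Pascal's identity give (3).

Suppose that the hypotheses of the equality statement hold but (4) fails. Since $E_0$ is one-dimensional, $k\ge2$. By (5), we have $I''_{k-1}=I'_{k-1}$, and equality holds in (3) for both $(I',k)$ and $(I'',k-1)$. By induction, each of $I'_{k-1}$ and $I''_{k-2}$ is either zero or the whole of its exterior power. (For $I'_{k-1}$ with $k=n$ this is automatic, since $\dim\bar E_{n-1}=1$.)

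A graded ideal that is nonzero in one degree is nonzero in every higher degree up to the top. If $I'_{k-1}=0$, then $I''_{k-1}=0$, so $I''_{k-2}=0$. By (2) this gives $I_{k-1}=0$, a contradiction. Hence $I'_{k-1}=I''_{k-1}=\bar E_{k-1}$. Since $I_{k-1}\ne E_{k-1}$, it follows that $I''_{k-2}=0$.

As $I''$ covers the list, $I''_{a_i}\ne0$, and so $a_i\ge k-1$ for all $i$. Equality for $(I'',k-1)$ now reads
$$(k-1)\binom{n-1}{k-1}=(k-1)\,\bigl|\{i:a_i=k-1\}\bigr|.$$
Since $c_i\le n-1$, this gives (4) with $r=k-1$, a contradiction. ∎

## 3. Two preparations

### 3.1 Removing gaps that involve lines

The *mirror* of a system is obtained by exchanging each $A_i$ with $B_i$ and reversing the order. This preserves the hypotheses of Theorem 1 and the sum in (1).

**Lemma 6.** *It suffices to prove Theorem 1 for systems in which every gap $(i,j)$ has $a_j\ge2$ and $b_i\ge2$.*

*Proof.* Let $L=\{i:a_i=1\}$, and write $A_i=\langle x_i\rangle$ for $i\in L$. By skewness, these vectors are independent. Let $X$ be their span. For $k\notin L$, condition (M) gives $X\subseteq B_k$, and hence $A_k\cap X=0$. Let $\rho$ be a projection of $V$ with kernel $X$.

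For $i\in L$, let $i^*$ be the largest index in $L$ with $b_{i^*}\le b_i$. By (M) and maximality, there is no gap $(i^*,l)$ with $l\in L$. So $B_{i^*}$ contains every $x_l$ except $x_{i^*}$, and $\dim(B_{i^*}\cap X)=|L|-1$. Define
$$
\begin{aligned}
\tilde A_i&=A_i,&\tilde B_i&=\langle x_l:l\in L\setminus\{i\}\rangle\oplus\rho(B_{i^*})&&(i\in L),\\
\tilde A_k&=\rho(A_k),&\tilde B_k&=B_k&&(k\notin L).
\end{aligned}
$$
Pair $i\in L$ now has the old profile of $i^*$, and the other profiles are unchanged. The intersections are as follows.

* For $i\in L$, the line $\tilde A_i$ lies in every $\tilde B_l$ except $\tilde B_i$.
* For $k,l\notin L$, we have $\tilde A_k\cap\tilde B_l=0$ if and only if $A_k\cap B_l=0$, because $X\subseteq B_l$.
* For $k\notin L$ and $i\in L$, if $\tilde A_k\cap\tilde B_i=0$, then $A_k\cap B_{i^*}=0$.

List the indices of $L$ first, keeping the order of the others. The result is a skew system in which every profile is an old profile. Every gap has the same ordered pair of profiles as some old gap, so (M) and (F) persist. No gap $(i,j)$ has $a_j=1$. The sum in (1) has not decreased, and it has strictly increased if any profile changed.

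Now apply the same operation to the mirror system. This removes the gaps with $b_i=1$. It creates none with $a_j=1$, since it creates no new pair of gap profiles. Both the inequality and the equality statement for the final system imply those for the original. ∎

### 3.2 Generic projections

Let $V=K^N$, with basis $e_1,\dots,e_N$. Take indeterminates $t_{n,u}$ for $1\le u<n\le N$, and let $\mathbb K$ be the field they generate over $K$. Put
$$K_n=K(t_{r,u}:r>n),\qquad V_n=\langle e_1,\dots,e_n\rangle_{\mathbb K},\qquad z_n=e_n-\sum_{u<n}t_{n,u}e_u.$$
Identify $V_n/\langle z_n\rangle$ with $V_{n-1}$. This gives projections $V_N\to V_{N-1}\to\cdots$, which extend to the exterior algebras.

An element of $\bigwedge V$ projects to an element of $\bigwedge V_n$ with coordinates in $K_n$. The coordinates of $z_n$ are linearly independent over $K_n$, so $z_n$ lies in no proper subspace of $V_n$ defined over $K_n$. Consequently, *every subspace of $V$ of dimension at most $n$ keeps its dimension when extended to $\mathbb K$ and projected to $V_n$.*

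For ideals of $\bigwedge V_n$, the operations $'$ and $''$ will always refer to $e=z_n$. The next lemma differentiates with respect to a generic linear form, a device familiar from the theory of generic initial ideals (see [4]).

**Lemma 7.** *If a graded ideal $J\subseteq\bigwedge V_n$ is generated by elements with coordinates in $K_n$, then $V_{n-1}J''\subseteq J'$.*

*Proof.* For $u<n$, let $\partial$ be the formal derivative $\partial/\partial t_{n,u}$, acting on coordinates. The space $J$ is spanned over $\mathbb K$ by elements killed by $\partial$, so $\partial J\subseteq J$. If $z_nf\in J$, then
$$-e_uf+z_n\,\partial f=\partial(z_nf)\in J.$$
Reducing modulo $z_n$ gives $e_u\bar f\in J'$. ∎

## 4. Proof of Theorem 1

We assume that the system is nonempty and is as in Lemma 6. Define the Young diagram
$$\mathcal D=\{(a,b)\in\mathbb Z_{\ge1}^2:\ a\le a_k\text{ and }b\le b_k\text{ for some }k\}.$$
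Every $(a,b)\in\mathcal D$ has $a+b\le N$.

Let $\alpha_i$ and $\beta_i$ be the exterior products of bases of $A_i$ and $B_i$. Put $C_i=A_i\oplus B_i$ and $c_i=a_i+b_i$. We use the same symbols for their projections. By Section 3.2, $\beta_i\alpha_i\ne0$ in $\bigwedge V_n$ whenever $n\ge c_i$.

For $l\ne i$, the product $\beta_i\alpha_l$ vanishes unless $(i,l)$ is a gap. So for $l\ne i$,
$$\beta_i\alpha_l=0\quad\text{if}\quad l<i,\ \text{ or }\ a_l<a_i,\ \text{ or }\ b_l>b_i,\ \text{ or }\ (a_l+1,b_i+1)\in\mathcal D. \tag{6}$$

We also use the standard triangular argument.

**(T)** *Let $G$ be an ideal of $\bigwedge V_r$. Suppose that $\beta_jG=0$ and $c_j\le r$ for all $j$ in a set $T$. Then the $\alpha_j$ with $j\in T$ are linearly independent modulo $G$.*

To see this, multiply a supposed relation by $\beta_j$, where $j$ is the largest index with a nonzero coefficient.

### 4.1 The gain at each step

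Let $H(a,b)$ be the dimension of the degree-$a$ part of the ideal of $\bigwedge V_{a+b}$ generated by all the $\alpha_i$. Put
$$h(a,b)=H(a,b)\Big/\binom{a+b}{a}\in[0,1].$$
Let $\mu(a,b)$ be the number of pairs of profile $(a,b)$, and set
$$\sigma(a,b)=\sum_{i:\ a_i\le a,\ b_i<b}a_i\binom{a+b-1-c_i}{a-a_i}.$$

**Proposition 8.** *For $(a,b)\in\mathcal D$ and $n=a+b$,*
$$aH(a,b)-nH(a-1,b)\ge\sigma(a,b)+a\mu(a,b), \tag{7}$$
$$nH(a,b-1)-bH(a,b)\ge\sigma(a,b). \tag{8}$$

*Proof.* Put
$$P=\{i:a_i<a,\ b_i<b\},\qquad Q=\{j:a_j=a,\ b_j<b\},\qquad \sigma_P=\sum_{i\in P}a_i\binom{n-1-c_i}{a-a_i}.$$
Then $\sigma(a,b)=\sigma_P+a|Q|$. In $E=\bigwedge V_n$, consider the ideals
$$I=(\alpha_l:a_l<a),\qquad J=I+(\alpha_l:a_l=a,\ b_l\ge b).$$

We claim that both cover $(C_i,a_i)_{i\in P}$. Let $i\in P$, and let $\alpha_l$ be one of the listed generators, with $l\ne i$. If $a_l<a$, then $(a_l+1,b_i+1)\le(a,b)$ coordinatewise, so this point lies in $\mathcal D$. Otherwise $b_l\ge b>b_i$. In both cases $\beta_i\alpha_l=0$ by (6).

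Hence $f\mapsto(\beta_if)_{i\in P}$ maps each of $I$ and $J$ onto $\bigoplus_{i\in P}\beta_i\alpha_iE$. The element $\beta_i\alpha_i$ is the product of a basis of $C_i$, so $\beta_i\alpha_iE\cong\bigwedge(V_n/C_i)$. Placing its generator in degree $a_i$ proves the claim. Also $c_i<n$ for $i\in P$, so $z_n\notin C_i$ and Lemma 4 applies to $I$ and $J$.

*Proof of (7).* We have $H(a-1,b)=\dim I'_{a-1}$. By (6), $\beta_jI=0$ whenever $a_j=a$. Applying (T) to the indices with $a_j=a$ and $b_j\le b$ gives
$$H(a,b)\ge\dim I_a+|Q|+\mu(a,b).$$
By (2), the inclusion $I'\subseteq I''$, and Lemma 5 in dimension $n-1$,
$$a\dim I_a-n\dim I'_{a-1}\ \ge\ a\dim I'_a-b\dim I'_{a-1}\ =\ D_a(I')\ \ge\ \sigma_P. \tag{9}$$
Together these give (7).

*Proof of (8).* Clearly $H(a,b)\le\dim J_a+|Q|$. For $j\in Q$, we have $c_j\le n-1$, and $\beta_jJ'=0$ by (6). So (T) in $\bigwedge V_{n-1}$ gives $H(a,b-1)\ge\dim J'_a+|Q|$. Using (2),
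$$nH(a,b-1)-bH(a,b)\ge a\dim J'_a-b\dim J''_{a-1}+a|Q|. \tag{10}$$
Define a graded subspace $G$ by $G_{a-1}=J''_{a-1}$ and $G_k=J'_k$ for $k\ne a-1$. By Lemma 7, $G$ is an ideal. It lies between $J'$ and $J''$, so Lemmas 4 and 5 give
$$a\dim J'_a-b\dim J''_{a-1}=D_a(G)\ge\sigma_P.$$
With (10), this proves (8). ∎

### 4.2 Summing along the boundary

Write $q=1-p$, and recall that $\int_0^1p^rq^s\,dp=r!\,s!/(r+s+1)!$. Dividing (7) by $a\binom na$ and (8) by $b\binom na$ gives
$$h(a,b)-h(a-1,b)\ge\bigl(\sigma(a,b)+a\mu(a,b)\bigr)\int_0^1p^{a-1}q^b\,dp, \tag{11}$$
$$h(a,b-1)-h(a,b)\ge\sigma(a,b)\int_0^1p^aq^{b-1}\,dp. \tag{12}$$

Call $(a,b)\in\mathcal D$ a *top point* if $(a,b+1)\notin\mathcal D$, and a *right point* if $(a+1,b)\notin\mathcal D$. Take the step $(a-1,b)\to(a,b)$ for each top point, and the step $(a,b)\to(a,b-1)$ for each right point. These steps form a lattice path from $(0,b_{\max})$ to $(a_{\max},0)$.

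Sum (11) over the top points and (12) over the right points. The left sides telescope to
$$h(a_{\max},0)-h(0,b_{\max})\le1.$$
We show that the total contribution of pair $i$ to the right sides is
$$a_i\int_0^1p^{a_i-1}q^{b_i}\,dp=\binom{a_i+b_i}{a_i}^{-1}. \tag{13}$$

If $(a_i,b_i)$ is a top point, then $i$ occurs in no $\sigma(a,b)$ with $(a,b)\in\mathcal D$. Its only contribution is through $\mu(a_i,b_i)$, and this equals (13).

Otherwise $(a_i,b_i+1)\in\mathcal D$, and $i$ contributes only through $\sigma$. Start a random walk at $(a_i,b_i+1)$, taking the step $(1,0)$ with probability $p$ and the step $(0,1)$ with probability $q$. For $a\ge a_i$ and $b>b_i$, it visits $(a,b)$ with probability
$$\omega(a,b)=\binom{a+b-1-c_i}{a-a_i}p^{a-a_i}q^{b-b_i-1}.$$
Set $\omega=0$ elsewhere. The contribution of pair $i$ is
$$a_i\int_0^1p^{a_i-1}q^{b_i}\Bigl(\sum_{(a,b)\text{ top}}q\,\omega(a,b)+\sum_{(a,b)\text{ right}}p\,\omega(a,b)\Bigr)dp.$$
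The walk leaves $\mathcal D$ exactly once, either upwards from a top point or rightwards from a right point. So the bracket equals $1$, and the contribution is again (13). This proves (1).

### 4.3 Equality

Suppose equality holds in (1). Then every inequality used along the path is an equality.

Assume that the $a_i$ are not all equal. Let $(a,b)$ be the top point with $a=a_{\max}$, and take $I$ and $P$ as in the proof of Proposition 8. Equality in (9) gives $D_a(I')=\sigma_P$.

Some $a_l$ is less than $a$, so $I'_{a-1}\ne0$. Also $\mu(a,b)\ge1$, so (11) gives $h(a-1,b)<h(a,b)\le1$. Thus $I'_{a-1}$ is not the whole exterior power. Since $1\le a\le a+b-1$, the equality statement of Lemma 5 applies to $I'$. It shows that the pairs in $P$ already have total weight at least $1$. There is also a pair of profile $(a,b)$, which is not in $P$, so (1) is violated.

Hence all the $a_i$ are equal. Applying this to the mirror system shows that all the $b_i$ are equal, and then $m=\binom{a+b}{a}$. The converse is immediate. ∎

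## 5. A threshold version

**Corollary 9.** *Let $s,t\ge0$ be integers. Let $(A_i,B_i)$, $1\le i\le m$, be pairs of subspaces over any field, with $a_i>t+s$ and $b_i>t$. Suppose that*
$$\dim(A_i\cap B_i)\le t\ \text{ for all }i,\qquad \dim(A_i\cap B_j)>t+s\ \text{ for }i<j.$$
*Whenever $i<j$ and $\dim(A_j\cap B_i)\le t+s$, suppose that $a_i\le a_j$, that $b_i\ge b_j$, and that no $k$ has both $a_k>a_j$ and $b_k>b_i$. Then*
$$\sum_{i=1}^m\binom{b_i-t+s}{s}\binom{a_i+b_i-2t}{a_i-t}^{-1}\le1.$$

The Main Theorem of [6] is the case where $m\ge2$ and $\dim(A_i\cap B_j)>t+s$ for all $i\ne j$. The deduction uses Füredi's generic section [3] and the basis exchange of [6].

*Proof.* Extend scalars to an infinite field. Intersect everything with $t$ successive hyperplanes, each containing none of the current nonzero spaces among the $A_i$, $B_i$ and $A_i\cap B_j$. This reduces the statement to $t=0$.

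Fix a basis $E_i$ of $A_i$. Replace the $i$th pair by the consecutive pairs
$$\bigl(\langle E_i\setminus S\rangle,\ B_i\oplus\langle S\rangle\bigr),\qquad S\subseteq E_i,\ |S|=s.$$
For fixed $i$ these form a symmetric system. If $\dim(A_i\cap B_j)>s$, then every $\langle E_i\setminus S\rangle$ meets $B_j$. So the new system is skew, and its gaps arise only from indices $i<j$ with $\dim(A_j\cap B_i)\le s$.

All profiles have been translated by $(-s,s)$, so Theorem 1 applies. The identity
$$\binom as\binom{a+b}{a-s}^{-1}=\binom{b+s}{s}\binom{a+b}{a}^{-1}$$
finishes the proof. ∎

## 6. Sharpness

*Proof of Theorem 2.* Take disjoint sets $Z,X_0,Y_0$ of sizes $a+b-4$, $2$ and $2$. Put $X=Z\cup X_0$ and $Y=Z\cup Y_0$, so that $|X|=|Y|=a+b-2$. Work in $U\oplus K^{X\cup Y}$, where $U=K^2$, and write $\langle S\rangle$ for the coordinate subspace on $S$. Choose three distinct lines $\ell_1,\ell_2,\ell_3$ in $U$. List the following groups in order.

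| Group | $A$ | $B$ | $S$ ranges over |
|---|---|---|---|
| 1 | $U\oplus\langle S\rangle$ | $\langle Y\setminus S\rangle$ | $\binom{Y}{a-2}$ |
| 2 | $\ell_1\oplus\langle S\rangle$ | $\ell_3\oplus\langle X\setminus S\rangle$ | $\binom{X}{a-1}$ |
| 3 | $\ell_2\oplus\langle S\rangle$ | $\ell_1\oplus\langle Y\setminus S\rangle$ | $\binom{Y}{a-1}$ |
| 4 | $\langle S\rangle$ | $U\oplus\langle X\setminus S\rangle$ | $\binom{X}{a}$ |
| 5 | $\ell_3\oplus\langle Y_0\cup S\rangle$ | $\ell_2\oplus\langle X_0\cup(Z\setminus S)\rangle$ | $\binom{Z}{a-2}$ |

Each pair has $A\cap B=0$. Each group is symmetric, since of two distinct sets of equal size, each meets the complement of the other. Group 5 has profile $(a+1,b+1)$. Groups 1–4 have profile $(a,b)$ and together contain
$$\binom{a+b-2}{a-2}+2\binom{a+b-2}{a-1}+\binom{a+b-2}{a}=\binom{a+b}{a}$$
pairs.

For $1\le r<r'\le4$, every $A$ of group $r$ meets every $B$ of group $r'$ inside $U$. So groups 1–4 form a skew system. It remains to check that group 5 meets them in both directions.

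An $A$ of group 5 meets the $B$'s of groups 2 and 4, since all contain $\ell_3$. It contains $a$ coordinate vectors from $Y$, while each $B$ of groups 1 and 3 contains at least $b-1$. As $a+b-1>|Y|$, it meets these too.

A $B$ of group 5 meets the $A$'s of groups 1 and 3, since all contain $\ell_2$. It contains $b$ coordinate vectors from $X$, while each $A$ of groups 2 and 4 contains at least $a-1$. So it meets these too.

Thus all gaps lie within groups 1–4. Keep one pair of group 5, and enlarge it to profile $(a',b')$ using new coordinates. ∎

With all of group 5 retained, the sum in (1) is
$$1+\binom{a+b-4}{a-2}\Big/\binom{a+b+2}{a+1}.$$
For $a=b=2$ this gives seven pairs in $K^6$ with sum $21/20$. For $a=b\to\infty$ the sum tends to $65/64$, so the failure persists in large dimensions.

*Proof of Corollary 3.* Necessity is Theorem 2. For sufficiency, it is enough to verify (F). Suppose a gap $(i,j)$ has $a_k>a_j\ge2$ and $b_k>b_i\ge2$ for some $k$. By (M), the profile of $k$ exceeds those of both $i$ and $j$ in both coordinates. The assumption on $\mathcal S$ then forces $a_i=1$ and $b_j=1$.

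Since $i<j$, the lines $A_i$ and $B_j$ coincide. Since $a_i<a_k$ and $b_j<b_k$, condition (M) gives $A_i\subseteq B_k$ and $B_j\subseteq A_k$. This contradicts $A_k\cap B_k=0$. ∎

**Remark.** Liu, Feng and Wu [7, Section 3] ask whether Tuza's inequality extends to subspaces. For pairs, this is the inequality $\sum_i p^{a_i}(1-p)^{b_i}\le1$ for $0<p<1$. The assumptions are that $A_i\cap B_i=0$ and that, for $i\ne j$, at least one of $A_i\cap B_j$ and $A_j\cap B_i$ is nonzero. The five pairs underlying our construction,
$$(U,0),\quad(\ell_1,\ell_3),\quad(\ell_2,\ell_1),\quad(0,U),\quad(\ell_3,\ell_2),$$
satisfy these assumptions and give $5/4$ at $p=1/2$. Their $r$-fold direct sums give $(5/4)^r$. So the answer is negative, even with any other constant in place of $1$.

## 7. The conjecture for sets

Theorem 1 proves the Scott–Wilmer conjecture whenever each profile class containing a gap either has $\min(a,b)=1$ or is not exceeded in both coordinates by another profile of the system. The remaining cases are not settled here. Theorem 2 shows that a proof must use a property of sets that fails for subspaces. The next proposition exhibits such a property, and shows that Theorem 2 itself has no analogue for sets.

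**Proposition 10.** *Let $(A_i,B_i)$, $1\le i\le m$, be a skew system of sets of profile $(a,b)$. Suppose there are disjoint finite sets $F$ and $G$ such that $F$ meets every $B_i$ and $G$ meets every $A_i$. Then $m<\binom{a+b}{a}$.*

*Proof.* We specialize the classical polynomial proof of the uniform bound (compare [2, 8]). Fix a nonzero linear form $\lambda_0$ on $\mathbb R^{a+1}$. Choose vectors $v_x$, for $x\in F$, in general position in $\ker\lambda_0$. Choose the remaining $v_x$ generically in $\mathbb R^{a+1}$. Then any $a+1$ of these vectors, not all indexed by $F$, are independent.

Let $\lambda_i$ be a nonzero linear form vanishing on $v_x$ for all $x\in A_i$. Define $P_j(\lambda)=\prod_{y\in B_j}\lambda(v_y)$, a homogeneous polynomial of degree $b$ in $a+1$ variables. We have $P_j(\lambda_i)=0$ for $i<j$. Since $A_i\not\subseteq F$, we also have $P_i(\lambda_i)\ne0$. So the $P_j$ are linearly independent.

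Every $P_j$ vanishes at $\lambda_0$, because $B_j$ meets $F$. Hence they span a proper subspace of a space of dimension $\binom{a+b}{a}$. ∎
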